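\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tw}{\mathrm{Tw}\,}
\newcommand{\Lag}{\mathit{Lag}^{\rightarrow}}
\renewcommand{\hom}{\mathit{hom}}
\newcommand{\eps}{\epsilon}
\renewcommand{\thesubsection}{\thesection\alph{subsection}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Mutation from small triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Seidel's theorem that Hurwitz moves induce mutations
of directed Fukaya categories, based on the action filtration and Poincar\'e
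duality.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns a theorem of Seidel \cite[Theorem 6.4]{S1}: a Hurwitz move,
applied to a configuration of Lagrangian spheres, changes its directed Fukaya
category by a mutation. The geometric content is that the image $\tau_L(X)$ of
a sphere $X$ under the Dehn twist along $L$ is isomorphic to the cone $T_L(X)$
of the evaluation map. The argument outlined in \cite{S1} was carried out in
\cite{S2} and \cite[Section 17]{S3}, and generalized in \cite{WW}. It builds a
morphism between the two objects out of holomorphic sections of Lefschetz
fibrations. This takes a vanishing theorem for such sections and a chain
homotopy coming from a family of fibrations, after which invertibility is
proved by estimating all the maps at low energy. Later proofs use Lagrangian
cobordisms \cite{BC,MW1} or neck-stretching \cite{MW2}.

Our observation is that the morphism does not have to be constructed. Put
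$Z=\tau_L(X)$, and compute the morphisms to $T_L(X)$ from a small push-off of
$Z$. All generators cancel in pairs, except for the two points where the sphere
meets its push-off. These have degrees $0$ and $n$, so for $n\geq2$ a morphism
$Z\to T_L(X)$ exists for degree reasons. One product computation and
Poincar\'e duality show that it is the inclusion of a direct summand, and a few
lines of algebra show that the complement is zero. The only holomorphic curves
to be counted are triangles which deform to constant ones, together with some
elementary polygons when $n=1$.

The action filtration, the description of the intersection points of a twisted
Lagrangian, and the device of deforming a triangle to a constant one all come
from \cite{S2}; proofs are included here. Looking for a degree zero cocycle by
analyzing Floer complexes is also the strategy of \cite{MW2}, and detecting a
summand by a nonzero composition is familiar from split-generation arguments
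such as \cite{Ab}. What appears to be new is that these tools are enough.

Section \ref{sec:floer} lists the foundational facts that we quote, none of
which involves Dehn twists, and counts the triangles. Section \ref{sec:cones}
is algebra. The isomorphism $\tau_L(X)\cong T_L(X)$ is proved in Section
\ref{sec:twists}, with a supplement for $n=1$ in Section \ref{sec:curves}.
Seidel's theorem, in all dimensions and with its original hypotheses, follows
in Section \ref{sec:mutation}.

The economy has a price. We use the grading and the fact that $X$ is a sphere,
and we obtain no functoriality in $X$. This is all that mutation requires, but
it does not reprove the exact sequence of \cite{S2} for arbitrary Lagrangian
submanifolds.

\section{Floer cohomology}\label{sec:floer}

\subsection{}
As in \cite{S1}, $(M^{2n},\omega=d\theta)$ is a compact exact symplectic
manifold with convex contact type boundary, $n\geq1$, and a Maslov map has been
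fixed. The ground field is $\Z/2$. A {\bf Lagrangian} is a closed, connected,
exact and graded Lagrangian submanifold in the interior of $M$. Gradings are
left out of the notation, and are carried along by isotopies.

An ordered family $\Gamma$ of Lagrangians is in {\bf general position} if all
intersections are transverse and there are no triple points. Its directed
Fukaya category $\Lag(\Gamma)$ then has the intersection points of each
Lagrangian with the later ones as generators, and its products $\mu^d$ count
holomorphic polygons for generic domain-dependent almost complex structures.
The sides of a polygon follow the order of $\Gamma$ counterclockwise. Other
families are first perturbed into general position.

For objects $X_1,\dots,X_m$ of a strictly unital $A_\infty$-category $\B$, the
{\bf directed subcategory} $\B^\to(X_1,\dots,X_m)$ retains
$\hom_\B(X_i,X_k)$ for $i<k$ and the identity morphisms, and nothing else. We
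use the following facts from Chapters I and II of \cite{S3}.

\begin{itemize}\itemsep0.4em
\item[(F1)] Lagrangians are the objects of an $A_\infty$-category $\F$, which
can be taken strictly unital, and whose cohomological morphism spaces are the
groups $HF^*$. These are invariant under graded exact symplectic automorphisms.
Hamiltonian isotopic Lagrangians are isomorphic in $H^0(\F)$.

\item[(F2)] $HF^*(A,A)\cong H^*(A;\Z/2)$, and the product
\[
HF^{n-*}(B,A)\otimes HF^*(A,B)\longrightarrow HF^n(A,A)=\Z/2
\]
is a perfect pairing.

\item[(F3)] $\Lag(\Gamma)$ is quasi-isomorphic to $\F^\to(\Gamma)$. (In general
position, the perturbation data for increasing sequences may be chosen without
Hamiltonian terms.)

\item[(F4)] Up to quasi-isomorphism, $\B^\to(X_1,\dots,X_m)$ depends only on
the isomorphism classes of the $X_i$ in $H^0(\B)$.
\end{itemize}

We also recall how degrees are computed. Suppose that at a point of $A\cap B$
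the tangent spaces are $\bigoplus_k e^{\pi is_k}\R$ and
$\bigoplus_k e^{\pi it_k}\R$ in $\C^n$, with gradings $\sum s_k$ and
$\sum t_k$. Then the degree of that point in $CF(A,B)$ is
\begin{equation}\label{eq:degree}
\textstyle\sum_k\big(\lfloor t_k-s_k\rfloor+1\big).
\end{equation}
On cotangent bundles we use $\omega=dp\wedge dq$, so the complex coordinates
are $p+iq$. In particular, if $A$ is the graph of $-df$ for a small Morse
function $f$ on $B$, then the degrees in $CF(A,B)$ are the Morse indices of
$f$.

\subsection{}
Choose for each Lagrangian a function $h_A$ with $dh_A=\theta|A$. The {\bf
action} of a generator $a$ of $CF(A,B)$ is $\alpha(a)=h_B(a)-h_A(a)$. By
Stokes, a holomorphic polygon with inputs $a_1,\dots,a_d$ and output $a_0$ has
area $\alpha(a_0)-\alpha(a_1)-\dots-\alpha(a_d)\geq0$.

Our families $\Gamma$ will depend on a small parameter $\eps>0$. Their
intersection points will be indexed by a fixed finite set, with
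$\alpha(a)=\ell(a)+O(\eps)$ for numbers $\ell(a)$ independent of $\eps$. We
call $\ell(a)$ the {\bf level} of $a$. Since there are only finitely many
levels, once $\eps$ is small every polygon satisfies
\begin{equation}\label{eq:level}
\ell(a_0)\geq\ell(a_1)+\dots+\ell(a_d),
\end{equation}
and in the case of equality its area is $O(\eps)$.

\subsection{}
Call a triple of Lagrangian subspaces {\bf clockwise} if it is symplectically
isomorphic to $(\R^n,e^{-\pi i/3}\R^n,e^{-2\pi i/3}\R^n)$. Any three distinct
lines in $\C$ in clockwise cyclic order form such a triple, and so do direct
sums of these. The two examples that we need are, for a positive definite
symmetric matrix $Q$,
\begin{gather}
\{q=0\},\quad\{p=0\},\quad\{q=Qp\};\label{eq:first}\\
\{p=Qq\},\quad\{p=-Qq\},\quad\{p=0\}.\label{eq:second}
\end{gather}

\begin{lemma}\label{lem:triangle}
Let $(A_0^t,A_1^t,A_2^t)$, $0\leq t\leq1$, be a smooth family of pairwise
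transverse Lagrangians, and let $a_{ik}^t\in A_i^t\cap A_k^t$, $i<k$, depend
continuously on $t$. Assume:
\begin{enumerate}
\item for each $t$, the number
$\alpha(a_{02}^t)-\alpha(a_{01}^t)-\alpha(a_{12}^t)$ is less than
$|\alpha(a)-\alpha(a')|$ for any two distinct points $a,a'$ of the same
intersection $A_i^t\cap A_k^t$;
\item at $t=1$ the three points $a_{ik}^1$ coincide, and the tangent spaces
there form a clockwise triple.
\end{enumerate}
Then $a_{02}^0$ has coefficient $1$ in $\mu^2(a_{12}^0,a_{01}^0)$.
\end{lemma}

\begin{proof}
Consider triangles with corners $a_{ik}^t$. Their index is
$|a_{02}^t|-|a_{01}^t|-|a_{12}^t|$. It is independent of $t$ and of the
gradings, and \eqref{eq:degree} shows that it is zero at $t=1$.

Constant triangles are regular. Indeed, an element in the kernel of the
linearized operator is a holomorphic map to a symplectic vector space, with
linear Lagrangian boundary conditions and exponential decay. By Stokes it has
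no energy, so it vanishes. The operator is thus injective and of index zero.

For a generic path of almost complex structures, the triangles for all $t$
therefore form a one-manifold, with boundary at $t=0,1$. It is compact:
exactness excludes bubbles, convexity keeps the curves away from $\partial M$,
and by (1) a strip which broke off would have more area than the whole
triangle. At $t=1$ the area is zero, so the constant map is the only solution.
Hence the number of solutions at $t=0$ is odd.
\end{proof}

\section{Cones}\label{sec:cones}

\subsection{}
For objects $L,X$ of an $A_\infty$-category, $T_L(X)$ is the twisted complex
given by the cone of the evaluation map $\hom(L,X)\otimes L\to X$. We write
$\Hom^*$ for morphisms in $D^b\F=H^0(\Tw\F)$.

Let $(Y,L,X)$ be in general position. By (F3), $\Hom^*(Y,T_L(X))$ is the
cohomology of
\begin{equation}\label{eq:cone}
\begin{gathered}
C(Y)=\big(CF(L,X)\otimes CF(Y,L)\big)[1]\oplus CF(Y,X),\\
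\partial(x\otimes y)=\mu^1(x)\otimes y+x\otimes\mu^1(y)+\mu^2(x,y),
\qquad\partial w=\mu^1(w).
\end{gathered}
\end{equation}
Similarly, if $(Y_0,Y_1,L,X)$ is in general position, composition with a
cocycle $b\in CF(Y_0,Y_1)$ is induced by the chain map
\begin{equation}\label{eq:product}
\begin{gathered}
\Phi_b:C(Y_1)\longrightarrow C(Y_0),\\
\Phi_b(x\otimes y)=x\otimes\mu^2(y,b)+\mu^3(x,y,b),
\qquad\Phi_b(w)=\mu^2(w,b).
\end{gathered}
\end{equation}

When levels are defined, set $\ell(x\otimes y)=\ell(x)+\ell(y)$. By
\eqref{eq:level}, $\partial$ does not lower the level. So we have a finite
filtration of $C(Y)$, and a spectral sequence converging to
$\Hom^*(Y,T_L(X))$. Its $E_1$ term is the cohomology of the level-preserving
part $\partial_0$ of $\partial$.

\subsection{}
The next lemma reduces the recognition of $T_L(X)$ to a single product.

\begin{lemma}\label{lem:criterion}
Let $L,X,Z$ be Lagrangians, with $L$ a sphere and
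$\dim HF^*(L,X)=\dim HF^*(L,Z)$. Put $T=T_L(X)$. If there are
$u\in\Hom^0(Z,T)$ and $b\in\Hom^n(Z,Z)$ with $ub\neq0$, then $Z\cong T$.
\end{lemma}

\begin{proof}
For a Lagrangian $A$, composition defines a map
$\Hom^*(W,A)\to\Hom^{n-*}(A,W)^\vee$ which is natural in $W\in D^b\F$. By (F2)
and the five lemma, it is an isomorphism for every $W$.

Hence there is a $v\in\Hom^0(T,Z)$ with $vub\neq0$. Since $\Hom^0(Z,Z)=\Z/2$,
this forces $vu=\mathrm{id}$, and so $T\cong Z\oplus N$ for some object $N$.

Now $\Hom^*(L,T)$ fits into a long exact sequence with the product map
$HF^*(L,X)\otimes HF^*(L,L)\to HF^*(L,X)$. That map is onto, and $HF^*(L,L)$
is two-dimensional. Therefore
\[
\dim\Hom^*(L,T)=\dim HF^*(L,X)=\dim HF^*(L,Z).
\]
Thus $\Hom^*(L,N)=0$, and by duality $\Hom^*(N,L)=0$. It follows that the
inclusion $N\to T$ factors through $X\to T$, which makes $N$ a retract of $X$.
As $\Hom^0(X,X)=\Z/2$, either $N=0$ or $N\cong X$. In the second case
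$HF^*(L,X)=0$, whence $X\cong T\cong Z\oplus X$. That is impossible, again
because $\Hom^0(X,X)=\Z/2$.
\end{proof}

\section{Dehn twists}\label{sec:twists}

\subsection{}
Let $L$ be a framed Lagrangian sphere. A parametrization of $L$ in the given
framing class provides a round metric. Let $\sigma$ be the normalized geodesic
flow on $T^*L\setminus L$. Fix a smooth function $\psi:[0,\infty)\to[0,\pi]$
with $\psi(t)=\pi-t$ near $0$, $\psi(t)=0$ for $t\geq1$, and $\psi'<0$
wherever $\psi>0$. The model Dehn twist is
\[
\tau(q,p)=\sigma_{\psi(|p|/\eps)}(q,p),
\]
extended over the zero section by the antipodal map. Differentiation gives
\begin{equation}\label{eq:primitive}
\tau^*(p\,dq)=p\,dq+dG,\qquad
G=-\eps\int_{|p|/\eps}^\infty t\psi'(t)\,dt\in[0,\pi\eps].
\end{equation}
For small $\eps$, a Weinstein neighbourhood turns $\tau$ into the automorphism
$\tau_L$ of $M$. Up to Hamiltonian isotopy this depends only on the framed
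sphere. It carries the grading which is zero outside the neighbourhood.

Write $F_z$ for the cotangent fibre at $z\in L$. The point $\tau^{-1}(z,p)$
lies over the point reached from $z$ by travelling a distance $\psi(|p|/\eps)$
in direction $-p$. So projection to $L$ maps the part of $\tau^{-1}(F_z)$ where
$\psi>0$ diffeomorphically onto $L\setminus\{z\}$, and sends the rest to $z$.
Also, $\tau$ preserves $|p|$. Consequently:
\begin{itemize}\itemsep0.4em
\item for $y\neq z$, $\tau^{-1}(F_z)$ meets $F_y$ transversally in a single
point $w_{z,y}$;
\item $\tau^{-1}(F_z)$ meets $L$ in a single point $x_z$, the antipode of $z$.
In normal coordinates at $x_z$, its tangent space there is $\{q=p/\eps\}$.
\end{itemize}

\begin{prop}\label{prop:twist}
Let $Z$ be a Lagrangian sphere, and $X=\tau_L^{-1}(Z)$. Then $T_L(X)\cong Z$ in
$D^b\F$.
\end{prop}

Since $\tau_L$ preserves $L$ up to a shift, $HF^*(L,X)$ and $HF^*(L,Z)$ have
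the same dimension. The proof, which fills the rest of this section, consists
in finding $u$ and $b$ as in Lemma \ref{lem:criterion}.

\subsection{}\label{ss:setup}
Make $Z$ transverse to $L$. Take a small Morse function $f$ on $Z$ with only
two critical points, a minimum $o$ and a maximum $o'$, neither of them on $L$.
Define push-offs of $Z$ by
\[
Y_0=\mathrm{graph}(df),\qquad Y_1=\mathrm{graph}(-df).
\]
They are transverse to $L$, and any two of $Y_0,Y_1,Z$ meet exactly in $o$ and
$o'$. The point $o$ has degree $0$ in $CF(Y_1,Z)$, and degree $n$ in
$CF(Y_0,Z)$ and $CF(Y_0,Y_1)$. In each case $o'$ has the complementary degree.

Let $Y$ stand for either $Y_0$ or $Y_1$. We may assume that the numbers
\begin{equation}\label{eq:distinct}
\alpha(o),\quad\alpha(o'),\quad\alpha(z)+\alpha(y)
\qquad(z\in L\cap Z,\ y\in Y\cap L)
\end{equation}
are pairwise distinct, where the actions of $o,o'$ are taken in $CF(Y,Z)$.
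Indeed, the first two differ by $\pm(f(o')-f(o))$. Each $\alpha(y)$ or
$\alpha(z)$ can be varied separately, by pushing $Y$ or $Z$ along the
differential of a small bump function which is constant near that point and
supported close to it.

The Lagrangians $Y_0,Y_1,Z$ cross $L$ at distinct points. So there is a
Weinstein neighbourhood $U$ of $L$, not containing $o$ or $o'$, which they all
meet in unions of cotangent fibres. After adding an exact form to $\theta$,
which has no effect on actions, $\theta|U=p\,dq$. After a conformal change of
the parametrization of $L$, no two of the crossing points are antipodal. Use
these data, with $\eps$ small, to define $X=\tau_L^{-1}(Z)$. Outside $U$, it
agrees with $Z$ as a graded Lagrangian.

The only triple points of $(Y_0,Y_1,L,X)$ are $o$ and $o'$. Remove them by a
perturbation of $Y_0$ of size $O(\eps)$, supported near those points. Then $o$
splits into three generators
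\[
b\in CF^n(Y_0,Y_1),\qquad o_1\in CF^0(Y_1,X),\qquad o_0\in CF^n(Y_0,X),
\]
and likewise $o'$ splits into $b',o_1',o_0'$. Their levels are the actions
before the perturbation, so that
\begin{equation}\label{eq:additive}
\ell(o_0)=\ell(o_1)+\ell(b).
\end{equation}

The remaining generators lie in $U$. There $h_L$ is constant, $h_Y$ and $h_Z$
are constant on each fibre, and $h_X=h_Z\circ\tau-G$ by \eqref{eq:primitive}.
Thus these generators and their levels are
\[
\begin{array}{ll}
y\in CF(Y,L),&\ell(y)=\alpha(y),\\[2pt]
x_z\in CF(L,X),&\ell(x_z)=\alpha(z),\\[2pt]
w_{z,y}\in CF(Y,X),\qquad&\ell(w_{z,y})=\alpha(z)+\alpha(y).
\end{array}
\]
By \eqref{eq:distinct} and $f(o)\neq f(o')$, no two generators of the same
Floer complex have the same level.

\begin{lemma}\label{lem:counts}
For small $\eps$, the coefficient of $w_{z,y}$ in $\mu^2(x_z,y)$ is $1$, and so
is that of $o_0$ in $\mu^2(o_1,b)$.
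\end{lemma}

\begin{proof}
In both cases the level of the output is the sum of the levels of the inputs.
So the triangles in question have area $O(\eps)$, while the action differences
within each Floer complex are bounded away from zero. Condition (1) of Lemma
\ref{lem:triangle} therefore holds along any deformation that keeps the
Lagrangians pairwise transverse and the actions within $O(\eps)$ of the levels.

For the first product, deform the round metric on $L$ until $y$ is the antipode
of $z$. This can be done by pulling back under translations in stereographic
coordinates on $L\setminus\{z\}$. The finitely many paths of metrics involved
are chosen before $\eps$, so all the twists are supported in $U$. Only $X$
moves, and the description of its intersections with $Y$ and $L$ given above
remains valid throughout. At the end $y=x_z=w_{z,y}$, and the tangent spaces to
$(Y,L,X)$ are as in \eqref{eq:first}.

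For the second product, undo the perturbation of $Y_0$. At the end
$b=o_1=o_0=o$, and the tangent spaces to $(Y_0,Y_1,X)$ are as in
\eqref{eq:second}, with $Q$ the Hessian of $f$.
\end{proof}

\subsection{}
Put $T=T_L(X)$, and consider the complex $C(Y_i)$ from \eqref{eq:cone}. Each
level is occupied either by one of $o_i,o_i'$ alone, or by a pair $x_z\otimes
y$, $w_{z,y}$. By Lemma \ref{lem:counts},
\[
\partial_0(x_z\otimes y)=w_{z,y}.
\]
Hence $E_1$ has a basis $o_i,o_i'$, with one element in degree $0$ and the
other in degree $n$. For $n\geq2$ there is no room for a further differential.
For $n=1$ a nonzero differential would give $\Hom^*(Z,T)=0$, which is ruled out
by Lemma \ref{lem:curves} below. In either case $E_1=E_\infty$.

The generator $b$ is a cocycle, since $CF^{n+1}(Y_0,Y_1)=0$. By
\eqref{eq:level}, the chain map $\Phi_b$ from \eqref{eq:product} raises levels
by at least $\ell(b)$, so it induces a map of spectral sequences. By
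\eqref{eq:additive} and Lemma \ref{lem:counts}, that map sends $o_1$ to $o_0$.
Both survive to $E_\infty$. Therefore the class $u\in\Hom^0(Y_1,T)$ with
leading term $o_1$ has nonzero product with $[b]\in\Hom^n(Y_0,Y_1)$. Since
$Y_0\cong Y_1\cong Z$ by (F1), Lemma \ref{lem:criterion} proves Proposition
\ref{prop:twist}. \qed

\section{Curves}\label{sec:curves}

When $n=1$, the products $\mu^d$ count orientation-preserving immersed polygons
with convex corners \cite[Section 13]{S3}. This lets us check the missing point
by hand.

\begin{lemma}\label{lem:curves}
In the situation of Proposition \ref{prop:twist}, with $n=1$, one has
$\Hom^*(Z,T_L(X))\neq0$.
\end{lemma}

\begin{proof}
If $Z\cap L=\emptyset$ then $T_L(X)=X=Z$, so assume otherwise. Keep $X$ and the
annulus $U=\{q\in\R/2\pi\Z,\ |p|\leq\delta\}$ from (\ref{ss:setup}), but use a
different push-off. Take a Hamiltonian which equals $p^2/2$ on $U$, and whose
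restriction to each arc $e$ of $Z\setminus U$ has just one critical point, a
nondegenerate maximum. Let $Y$ be the image of $Z$ under its time $\eps$ flow.
Then $Y\cap L=Z\cap L$, and $Y$ crosses $X$ once along each arc $e$, in a point
$w_e$.

In the strip $\R\times[-\delta,\delta]$ covering $U$, the pieces of $X$ and $Y$
are the graphs
\[
q=\tilde x+\rho(p/\eps),\qquad q=\tilde y+\eps p.
\]
Here $\tilde x$ lifts some $x_z$, $\tilde y$ lifts some $y\in Z\cap L$, and
$\rho$ is the odd extension of $\pi-\psi$, which increases from $-\pi$ to
$\pi$. For small $\eps$, two such graphs cross once if $|\tilde y-\tilde
x|<\pi$, and are disjoint otherwise. The case $|\tilde y-\tilde x|=\pi$ arises
only for $y=z$. So $CF(Y,X)$ is generated by the $w_e$ and by one point
$w_{z,y}$ for each $y\neq z$. With $h=h_Z-h_L$ on $Z\cap L$, the levels are
\[
\ell(y)=-h(y),\quad\ell(x_z)=h(z),\quad\ell(w_{z,y})=h(z)-h(y),\quad
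\ell(w_e)=0.
\]

Let $P$ be the union of $U$ with a fixed thin band along each arc $e$. A
polygon with boundary in $P$ covers each component of $M\setminus P$ a constant
number of times. Those contributing to $\partial_0$ have area $O(\eps)$, so
they lie in $P$ and lift to its universal cover.

That cover consists of strips, joined by bands in the pattern of a tree. Each
lift of $L$ stays in one strip, while the lifts of $X$ and $Y$ follow paths in
the tree without backtracking. A lift of $Y$ leaves each strip by the band
opposite to the one it entered by, whereas for $X$ the exit is displaced by
$2\pi$. So a lift of $X$ and a lift of $Y$ share at most one band. If they
share one, they cross in it and not in the two adjacent strips. If not, they
share at most one strip. Hence any two lifts of our curves cross at most once.
It follows that $P$ contains no bigons, and that any three pairwise crossing
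lifts bound exactly one triangle.

Fix lifts of $L$ and $X$ crossing at a point $\tilde x$ over $x_z$. The lift of
$Y$ through $\tilde y$ meets that of $X$ precisely when $|\tilde y-\tilde
x|\leq\pi$. Because $\rho$ is increasing, the sides of the resulting triangle
have the counterclockwise order $Y,L,X$ in the $(p,q)$-plane. For $y\neq z$
there is one such $\tilde y$, and the third corner is $w_{z,y}$. For $y=z$
there are two, and the third corners lie on the arcs $e,e'$ on either side of
$z$. All these triangles preserve the level, so
\[
\partial_0(x_z\otimes y)=w_{z,y}\quad(y\neq z),\qquad
\partial_0(x_z\otimes z)=w_e+w_{e'}.
\]
The second formula is the cellular coboundary of the circle $Z$, with vertices
$z$ and edges $e$. Thus the $E_1$ term for $C(Y)$ is two-dimensional and lies
entirely in level zero. Later differentials raise the level, so they vanish.
\end{proof}

\section{Mutation}\label{sec:mutation}

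\subsection{}
Let $\Gamma=(L_1,\dots,L_m)$ be a graded Lagrangian configuration, meaning an
ordered family of framed Lagrangian spheres. For $1\leq j<m$ there is a {\bf
Hurwitz move}
\[
r_j\Gamma=(L_1,\dots,L_{j-1},\tau_{L_j}(L_{j+1}),L_j,L_{j+2},\dots,L_m).
\]
If $\A$ is a directed $A_\infty$-category with objects $L_1,\dots,L_m$, its
{\bf mutation} $r_j\A$ is the directed subcategory of $\Tw\A$ on
\begin{equation}\label{eq:mutated}
(L_1,\dots,L_{j-1},T_{L_j}(L_{j+1}),L_j,L_{j+2},\dots,L_m).
\end{equation}
For $j=m-1$ these are the operations called $r$ in \cite[Definitions 2.1 and
5.2]{S1}, so that case of the following statement is \cite[Theorem 6.4]{S1}.

\begin{theorem}\label{thm:main}
For every graded Lagrangian configuration $\Gamma$ and every $j$, the
categories $r_j\Lag(\Gamma)$ and $\Lag(r_j\Gamma)$ are quasi-isomorphic.
\end{theorem}

\begin{proof}
A quasi-isomorphism induces a quasi-equivalence on twisted complexes, which
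preserves cones of evaluation maps up to isomorphism. By (F3) and (F4), we may
therefore replace $\Lag(\Gamma)$ with $\A=\F^\to(\Gamma)$. Put
$V=\hom_\F(L_j,L_{j+1})$ and $T=T_{L_j}(L_{j+1})$. The twisted complex $T$ is
the same whether formed in $\A$ or in $\F$. Let $\B$ be the directed
subcategory of $\Tw\F$ on \eqref{eq:mutated}.

The inclusion $r_j\A\to\B$ is the identity on all morphism spaces except that
from $T$ to $L_j$. In $\B$, this space is a shift of the cone of
\[
\hom_\F(L_{j+1},L_j)\longrightarrow V^\vee\otimes\hom_\F(L_j,L_j),
\qquad a\longmapsto\mu^2(a,\cdot\,).
\]
In $r_j\A$ it is the subcomplex $V^\vee\otimes\mathrm{id}_{L_j}$. The cohomology
of $\hom_\F(L_j,L_j)$ modulo the identity is $HF^n(L_j,L_j)$. So the quotient
complex is the cone of a map which induces
\[
HF^*(L_{j+1},L_j)\longrightarrow
HF^{n-*}(L_j,L_{j+1})^\vee\otimes HF^n(L_j,L_j).
\]
This is an isomorphism by (F2). Hence $r_j\A\to\B$ is a quasi-isomorphism.

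Proposition \ref{prop:twist}, applied to $Z=\tau_{L_j}(L_{j+1})$, says that
$T\cong\tau_{L_j}(L_{j+1})$. By (F4) and (F3), $\B$ is then quasi-isomorphic to
$\F^\to(r_j\Gamma)$, and so to $\Lag(r_j\Gamma)$.
\end{proof}

\subsection{}
We recover the invariant for which the theorem was designed
\cite[Corollary 6.5]{S1}.

\begin{corollary}
Let $\Gamma$ be a graded distinguished basis of vanishing cycles for an exact
Morse (Lefschetz) fibration over the disc, equipped with a relative Maslov map.
Up to equivalence, $D^b\Lag(\Gamma)$ does not depend on the choice of $\Gamma$.
\end{corollary}

\begin{proof}
By the Picard-Lefschetz theorem, any two choices are related by Hamiltonian
isotopies, shifts of gradings, and the moves $r_j^{\pm1}$
\cite[Section 16]{S3}. (The move called $c$ in \cite{S1} is $r_{m-1}\cdots
r_1$.) Isotopies give quasi-isomorphic categories by (F1), (F3) and (F4), and
shifts do not affect the derived category. Finally, \eqref{eq:mutated} is a
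full exceptional collection in $D^b\A$, and the directed subcategory on such a
collection has the same derived category as $\A$ \cite[Section 5]{S3}. Now
apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
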